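\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}_1}
\newcommand{\cWR}{\mathcal{W}_1^{\mathbb{R}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
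\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{From Short-Range to Inhomogeneous Mean-Field Models\\ in Quantum Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Kac, or van der Waals, limits of lattice fermion systems with finitely many diverging ranges. The pair potentials need only be integrable. They may have any sign and act on a continuum of non-commuting fields. Bru, de Siqueira Pedra and Rodrigues Alves identified the limit for smooth potentials of definite type, when the attractive and repulsive ranges diverge one after the other. We show that the general limit is a variational problem for space-dependent states, a quantum version of the Gates--Penrose principle, iterated once for each length scale. Its minimizers are exactly the limits of equilibrium states under vanishing perturbations. For finitely many fields we obtain a rate of convergence whose exponent is optimal in every dimension $d\geq2$. For smooth potentials of range $\gamma^{-1}$ this rate is $\gamma^{2/3}$. Finally, we characterize the potentials for which ordinary mean-field theory is always exact, and thereby disprove an earlier statement on indefinite potentials.
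\end{abstract}

\tableofcontents

\section{Introduction}

Mean-field models are meant to describe forces that are weak and of very long range. The Kac limit tests this interpretation: one first takes the thermodynamic limit and then lets the range diverge. For lattice fermions, Bru, de Siqueira Pedra and Rodrigues Alves \cite{BPA} found that the result depends on the order in which the attractive and the repulsive ranges are sent to infinity. They did not identify the limit for comparable ranges. The purpose of this paper is to compute it for arbitrary ranges and arbitrary integrable potentials. We begin with an example.\medskip

\noindent\textbf{Notation.} Let $a_{x,\mathrm s}$, $x\in\Z^d$, $\mathrm s\in\{\uparrow,\downarrow\}$, be fermionic annihilation operators. Set $n_x\doteq\sum_{\mathrm s}a_{x,\mathrm s}^*a_{x,\mathrm s}$ and $C_x\doteq a_{x,\uparrow}a_{x,\downarrow}$. For a function $f$ on $\R^d$ we write $f_\gamma(x)\doteq\gamma^df(\gamma x)$ and $\hat f(k)\doteq\int f(x)e^{-ik\cdot x}\dd x$. The inverse temperature $\beta\in(0,\infty)$ is fixed.\medskip

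\noindent\textbf{Short-range model.} Take real reflection-symmetric functions $h,u,v$, with $h$ finitely supported and $u,v$ of Schwartz class. Let $P(\gamma_+,\gamma_-)$ be the infinite-volume pressure of
\begin{equation}\label{example}
\sum_{x,y,\mathrm s}h(x-y)a_{x,\mathrm s}^*a_{y,\mathrm s}+\sum_{x,y}u_{\gamma_+}(x-y)n_xn_y+\sum_{x,y}v_{\gamma_-}(x-y)C_x^*C_y\ .
\end{equation}

\noindent\textbf{Mean-field models.} Suppose that $\hat u\geq0$, that $\hat v\leq0$, and that $|\hat v|$ decreases along rays. By \cite[Theorems 5.15 and 5.17]{BPA}, the iterated limit of $P(\gamma_+,\gamma_-)$ is the conventional mean-field pressure $\rP^\sharp$ if $\gamma_-\to0$ first. It is a non-conventional pressure $\rP^\flat\geq\rP^\sharp$ if $\gamma_+\to0$ first. An intermediate value argument shows that each point of $[\rP^\sharp,\rP^\flat]$ is reached along some unspecified sequence \cite[Theorem 5.19]{BPA}.\medskip

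\noindent\textbf{Kac limit.} Let $\varphi(n,\psi)$ be the free energy density of the hopping term at density $n$ and pair amplitude $\psi$. Define
\[
p(\lambda)\doteq-\inf_{n,\psi}\big\langle\varphi(n,\psi)+n\,(u*n)+\bar\psi\,(v_\lambda*\psi)\big\rangle\ ,
\]
where $n,\psi$ are step functions on $\R^d$ with a common period and $\langle\cdot\rangle$ is the space average. Without any condition on $\hat u$ and $\hat v$, we prove for $d\geq2$ that
\[
P(\gamma_+,\gamma_-)=p(\gamma_-/\gamma_+)+O\big(\max\{\gamma_+,\gamma_-\}^{2/3}\big)\ ,
\]
uniformly in the ratio. For $d=1$ we obtain the exponent $1/2$. Under the conditions of \cite{BPA}, $p$ extends continuously to $[0,\infty]$, with $p(0)=\rP^\sharp$ and $p(\infty)=\rP^\flat$.\medskip

The general results allow any short-range part in the Banach space used in \cite{BPA}. They are as follows.
\begin{itemize}
\item Theorem \ref{main}, the main result, gives the limit of the pressure along every sequence of diverging ranges whose ratios converge in $[0,\infty]$. It also characterizes the limits of equilibrium states. No smoothness, definiteness or monotonicity is assumed.
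\item Theorems \ref{gap} and \ref{meso} give a space-dependent gap equation and describe correlations at distances comparable to the range.
\item Theorem \ref{compare} gives the rate of convergence. Theorem \ref{sharp} shows that its exponent is optimal for $d\geq2$. We do not determine the optimal exponent for $d=1$.
\item Corollary \ref{criterion} shows that a potential $f$ always leads to the mean-field model with coupling $\hat f(0)$ if and only if $\hat f\geq\min\{0,\hat f(0)\}$. In particular \cite[Theorem 5.22]{BPA}, which has no such condition, is false as stated. See Remark \ref{counter}.
\end{itemize}

The rigorous theory of the Kac limit in arbitrary dimension starts with Lebowitz and Penrose \cite{LP}, and Lieb \cite{Lieb} extended it to quantum particles. Gates and Penrose \cite{GP1} showed that, for classical particles and general potentials, the limit is a variational problem for periodic density profiles. They also discovered that van der Waals theory can fail when $\hat f$ is sufficiently negative away from the origin \cite{GP3}. The form of our limit functional, and the mechanism behind Corollary \ref{criterion}, are theirs. In these works the long-range force acts on the density, so that one can fix the particle number in each cell. Non-commuting mean-field terms are treated in \cite{DMNR,BP}, and inhomogeneous ones in \cite{RW}, but there the range is the size of the system. To our knowledge, \cite{BPA} is the most general earlier result on the Kac limit of quantum lattice systems. Phase transitions at finite range are a separate question, which we do not address; see \cite{HJLP} for recent progress.

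The obstacle to the classical cell method is that the fields commute neither with each other nor with the Hamiltonian. We replace the conditioning on cell densities by one weak measurement per cell, with a bounded number of outcomes. It costs a bounded entropy per cell and hardly changes the energy. Each outcome is a noisy but unbiased estimate of the fields, and the Kac potential averages out the noise. Reducing correlations by measuring and conditioning is an idea taken from work on mean-field approximations \cite{BH,BCGW}. Our covariance estimate is close in spirit to that of Eldan \cite{Eldan}.

Sections \ref{sec2} and \ref{sec3} fix the setting, and Section \ref{sec4} introduces the limit models. The main theorems are proven in Section \ref{sec5} and applied in Section \ref{sec6}. Section \ref{sec7} is an appendix containing elementary estimates.

\begin{remark}[Quantum spin systems]\mbox{}\newline
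The proofs in Sections \ref{sec4}, \ref{sec5} and \ref{sec7} also apply to quantum spin systems, with every observable regarded as even.
\end{remark}

\section{Lattice Fermion Systems in Algebraic Form}\label{sec2}

\subsection{Observables and States}

Let $\mathrm S$ be a finite set of spins. Let $\cU$ be the CAR $C^*$-algebra generated by $a_{x,\mathrm s}$, $x\in\Z^d$, $\mathrm s\in\mathrm S$, with local subalgebras $\cU_\Lambda$. Translations and gauge transformations are given by $\alpha_x(a_{y,\mathrm s})=a_{x+y,\mathrm s}$ and $\mathrm g_\theta(a_{y,\mathrm s})=e^{-i\theta}a_{y,\mathrm s}$. Elements and states fixed by $\mathrm g_\pi$ are called even. Even elements with disjoint supports commute. We write $\re A\doteq(A+A^*)/2$.

The set $E_1$ of translation-invariant states is convex, and it is compact and metrizable in the weak$^*$ topology, which we always use. Its elements are even.

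\subsection{Entropy}

Let $S(\rho_\Lambda)$ be the von Neumann entropy of the restriction of $\rho$ to $\cU_\Lambda$. We use the following standard facts \cite{AM,OP}. Even states on disjoint regions have a unique product state, and $S$ is additive on such products. On even states $S$ is subadditive. For a mixture of $m$ states,
\begin{equation}\label{mix}
\sum_ip_iS(\rho_i)\leq S\Big(\sum_ip_i\rho_i\Big)\leq\sum_ip_iS(\rho_i)+\ln m\ .
\end{equation}
The entropy density $s(\rho)$ of $\rho\in E_1$ is both the limit and the infimum of $S(\rho_\Lambda)/|\Lambda|$ over boxes. It is bounded, affine and upper semicontinuous.

\section{Short-Range Models}\label{sec3}

\subsection{Interactions and Equilibrium States}

An interaction $\Phi$ assigns an even element $\Phi_Z\in\cU_Z$ to each non-empty finite set $Z\subseteq\Z^d$, with $\Phi_{Z+x}=\alpha_x(\Phi_Z)$. Let $\cW$ be the separable Banach space defined by the norm
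\[
\|\Phi\|\doteq\sum_{Z\ni0}|Z|^{-1}\|\Phi_Z\|=\sum_{[Z]}\|\Phi_Z\|\ ,
\]
where $[Z]$ runs over translation classes. Its self-adjoint part is $\cWR$. Let $D(Z)$ be the least $\ell$ such that $Z$ fits into a translate of $\{0,\dots,\ell-1\}^d$, and put
\[
\epsilon_\ell(\Phi)\doteq\sum_{[Z]}\min\{1,D(Z)/\ell\}\|\Phi_Z\|\ ,\qquad\|\Phi\|_*\doteq\sum_{[Z]}D(Z)\|\Phi_Z\|\ .
\]
Then $\epsilon_\ell(\Phi)\leq\|\Phi\|_*/\ell$, and $\epsilon_\ell(\Phi)\to0$ as $\ell\to\infty$ for every $\Phi\in\cW$.

The energy density of $\rho\in E_1$ is $e_\Phi(\rho)\doteq\rho(\mathfrak e_\Phi)$, where $\mathfrak e_\Phi\doteq\sum_{Z\ni0}\Phi_Z/|Z|$. For $\Phi\in\cWR$, the free energy density is $F_\Phi\doteq e_\Phi-\beta^{-1}s$. By \cite[Theorem 2.12]{BP}, the pressure along cubes satisfies
\[
\rP_\Phi\doteq\lim_{\Lambda\uparrow\Z^d}\frac1{\beta|\Lambda|}\ln\Tr e^{-\beta\sum_{Z\subseteq\Lambda}\Phi_Z}=-\min_{E_1}F_\Phi\ .
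\]
It is convex and $1$-Lipschitz in $\Phi$. The minimizers of $F_\Phi$ form the set $M_\Phi$ of equilibrium states. The subgradients of $\rP$ at $\Phi$ are exactly the functionals $\Theta\mapsto-e_\Theta(\omega)$ with $\omega\in M_\Phi$ \cite[Theorem 2.28]{BP}.

\subsection{Kac Interactions}

A \emph{potential} is a real function $f\in L^1(\R^d)$ with $f(-x)=f(x)$. For $\ell\in\mathbb N$ and $q\in\Z^d$ define
\[
w^f_\ell(q)\doteq\ell^{-d}\int_{[0,\ell)^d}\int_{\ell q+[0,\ell)^d}f(y-x)\,\dd y\,\dd x\ ,\qquad J^f\doteq w_1^f\ .
\]
Note that $\sum_q|w_\ell^f(q)|\leq\|f\|_1$. Let $\mathbb B$ be the set of pairs $(\Psi,f)$ of a \emph{field} $\Psi\in\cW$ and a potential $f$, with $\|\Psi\|\leq1$ and $\|f\|_1\leq1$. A \emph{Kac measure} is a finite positive Borel measure $\fb$ on $\mathbb B$. Signs are thus carried by $f$, and coupling strengths by $\fb$. We write $\fb^\gamma$ for the image of $\fb$ under $(\Psi,f)\mapsto(\Psi,f_\gamma)$.

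\begin{defn}[Kac interactions]\label{defK}\mbox{}\newline
For a field $\Psi$, a potential $f$ and a Kac measure $\fb$, let
\[
\cK(\Psi,f)_\Lambda\doteq\sum_{Z\cup Z'=\Lambda}\Psi_Z^*\Psi_{Z'}\sum_{x\in Z,\,y\in Z'}\frac{J^f(y-x)}{|Z||Z'|}\ ,\qquad\cK(\fb)\doteq\int\cK(\Psi,f)\,\dd\fb\ .
\]
\end{defn}

These interactions are self-adjoint. Summing over translation classes amounts to fixing $x=0$. This gives $\|\cK(\Psi,f)\|\leq\|f\|_1\|\Psi\|^2$ and
\begin{equation}\label{eK}
e_{\cK(\Psi,f)}(\rho)=\sum_{z\in\Z^d}J^f(z)\,\rho\big(\mathfrak e_\Psi^*\alpha_z(\mathfrak e_\Psi)\big)=\int_\T\hat J^f\,\dd\mu_{\rho,\Psi}\ .
\end{equation}
Here $\T\doteq[-\pi,\pi]^d$, $\hat J(\theta)\doteq\sum_zJ(z)e^{-iz\cdot\theta}$, and $\mu_{\rho,\Psi}$ is a positive measure with $\int e^{iz\cdot\theta}\dd\mu_{\rho,\Psi}=\rho(\mathfrak e_\Psi^*\alpha_z(\mathfrak e_\Psi))$. Its mass is at most $\|\Psi\|^2$. In the same way we get, on $\mathbb B$,
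\begin{equation}\label{lip}
\|\cK(\Psi,f)-\cK(\Psi',f')\|\leq2\|\Psi-\Psi'\|+\|f-f'\|_1\ .
\end{equation}
The cell averages in $J^f$ make room for singular potentials, such as Yukawa's. For the potentials admitted in \cite{BPA}, our Kac interactions and theirs have the same limits and satisfy the same rate estimates. See Section \ref{other}.

\section{Inhomogeneous Mean-Field Models}\label{sec4}

\subsection{Phase Fields}

\begin{defn}[Phase fields]\mbox{}\newline
Consider a probability space with a jointly measurable, measure-preserving action $(T_x)_{x\in\R^d}$, and an $E_1$-valued random variable $\varrho_0$ on it. The family $\varrho=(\varrho_x)_{x\in\R^d}$, $\varrho_x\doteq\varrho_0\circ T_x$, is called a phase field.
\end{defn}

For example, take a periodic map $\R^d\to E_1$ that is constant on the cells of a cubic grid, and shift it by a uniformly distributed point of its period cube. We call this a \emph{periodic step field}.

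Put $m_\Psi(x)\doteq e_\Psi(\varrho_x)$. This process is bounded, measurable and stationary, hence continuous in mean square. By Bochner's theorem, $\E[\overline{m_\Psi(0)}m_\Psi(x)]=\int e^{ik\cdot x}\nu_\Psi(\dd k)$ for a positive measure $\nu_\Psi$ of mass $\E|m_\Psi(0)|^2$. The long-range energy of $\varrho$ is
\begin{equation}\label{defE}
\cE_\fb(\varrho)\doteq\int\E\big[\overline{m_\Psi(0)}\,(f*m_\Psi)(0)\big]\dd\fb=\int\Big(\int_{\R^d}\hat f\,\dd\nu_\Psi\Big)\dd\fb\ .
\end{equation}
The integrand obeys the Lipschitz bound (\ref{lip}). Since $\mathbb B$ is separable, its identity map is an $L^1(\fb)$-limit of maps with finitely many values. Hence, for each $\varepsilon>0$, there is a finitely supported Kac measure $\fa$ with
\begin{equation}\label{finite}
\|\cK(\fb^\gamma)-\cK(\fa^\gamma)\|\leq\varepsilon\ ,\qquad|\cE_{\fb^\gamma}(\varrho)-\cE_{\fa^\gamma}(\varrho)|\leq\varepsilon\qquad\text{for all }\gamma>0\text{ and all }\varrho\ .
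\end{equation}

Let $\cG$ be the set of bounded, convex, lower semicontinuous functions on $E_1$. They satisfy Jensen's inequality.

\begin{lemma}[Compactness of phase fields]\label{compact}\mbox{}\newline
The laws of phase fields form a compact convex set. On it, $\E\varrho_0$ and $\cE_\fb(\varrho)$ are affine and continuous. For $g\in\cG$, $\E g(\varrho_0)$ is affine and lower semicontinuous.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of Borel maps $\sigma:\R^d\to E_1$, modulo null sets. Give it the topology of convergence of all integrals $\int\phi(x)\sigma_x(A)\dd x$ with $\phi\in L^1$ and $A\in\cU$. Evaluation on a countable dense subset of $\cU$ identifies $\mathcal X$ with a closed subset of a countable product of weak$^*$-compact balls of $L^\infty$. So $\mathcal X$ is compact and metrizable, and shifts act continuously on it.

The shift-invariant probability measures on $\mathcal X$ form a compact convex set, which contains the law of every phase field. Each such measure is in turn the law of a phase field. Indeed, let $\varrho_0(\sigma)$ be the limit of the averages of $\sigma$ over $[-1/n,1/n]^d$, or the tracial state if there is no limit, and use Lebesgue's differentiation theorem.

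By stationarity, the three quantities in the statement are the expectations of
\[
\int_{[0,1]^d}\sigma_x\,\dd x\ ,\qquad\int\!\!\int_{[0,1]^d}\overline{m_\Psi}\,(f*m_\Psi)\,\dd x\,\dd\fb\ ,\qquad\int_{[0,1]^d}g(\sigma_x)\,\dd x\ ,
\]
where now $m_\Psi(x)=e_\Psi(\sigma_x)$. The first is continuous on $\mathcal X$. So is the second, because weak$^*$ convergence of $m_\Psi$ implies bounded pointwise convergence of $f*m_\Psi$. By Jensen's inequality and Fatou's lemma, the third is the supremum, over dyadic partitions of $[0,1]^d$ into cubes $I$, of $\sum_I|I|\,g(|I|^{-1}\int_I\sigma_x\dd x)$. It is therefore lower semicontinuous.
\end{proof}

\subsection{Pressures and the Kac Transform}

\begin{defn}[Kac transform]\mbox{}\newline
For a Kac measure $\fb$, $g\in\cG$ and $\rho\in E_1$, let
\[
(\cT_\fb g)(\rho)\doteq\min\big\{\E g(\varrho_0)+\cE_\fb(\varrho):\ \varrho\text{ is a phase field with }\E\varrho_0=\rho\big\}\ .
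\]
For $\Phi\in\cWR$, the inhomogeneous mean-field free energy and pressure are
\[
\cF_{\Phi,\fb}(\varrho)\doteq\E F_\Phi(\varrho_0)+\cE_\fb(\varrho)\ ,\qquad\cP_\fb(\Phi)\doteq-\min_\varrho\cF_{\Phi,\fb}(\varrho)=-\min_{E_1}\cT_\fb F_\Phi\ .
\]
\end{defn}

By Lemma \ref{compact}, the minima exist and $\cT_\fb$ maps $\cG$ to itself. Clearly $\cT_\fb(g+e_\Theta)=\cT_\fb g+e_\Theta$ for $\Theta\in\cWR$. Replacing $\varrho_x$ by $\varrho_{\gamma x}$ shows the scale invariance
\begin{equation}\label{scale}
\cT_{\fb^\gamma}=\cT_\fb\ ,\qquad\cP_{\fb^\gamma}=\cP_\fb\ .
\end{equation}

\subsection{Purely Repulsive and Purely Attractive Models}

We call $\fb$ \emph{repulsive} if $\hat f\geq0$ for $\fb$-almost all $(\Psi,f)$. We call it \emph{attractive} if $\hat f\geq\hat f(0)$ for $\fb$-almost all $(\Psi,f)$. The latter holds if $f\leq0$, and also for the attractions considered in \cite{BPA}. Let
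\[
V_\fb(\rho)\doteq\int\hat f(0)\,|e_\Psi(\rho)|^2\,\dd\fb\ ,
\]
and let $\Gamma(g)$ denote the largest convex lower semicontinuous minorant of $g$.

\begin{proposition}[Reduction to homogeneous models]\label{pure}\mbox{}\newline
Let $g\in\cG$. If $\fb$ is repulsive then $\cT_\fb g=g+V_\fb$. If $\fb$ is attractive then $\cT_\fb g=\Gamma(g+V_\fb)$.
\end{proposition}

\begin{proof}
The constant field $\varrho_x=\rho$ gives $\cT_\fb g\leq g+V_\fb$. As $\cT_\fb g\in\cG$, we even have $\cT_\fb g\leq\Gamma(g+V_\fb)$. Let $\bar\varrho$ be the conditional expectation of $\varrho_0$ given the $T$-invariant events. The mean ergodic theorem yields $\nu_\Psi(\{0\})=\E|e_\Psi(\bar\varrho)|^2$. Hence, by (\ref{defE}),
\begin{equation}\label{pureineq}
\cE_\fb(\varrho)\geq\E V_\fb(\bar\varrho)\geq V_\fb(\E\varrho_0)\quad(\fb\text{ repulsive}),\qquad\cE_\fb(\varrho)\geq\E V_\fb(\varrho_0)\quad(\fb\text{ attractive}).
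\end{equation}
Jensen's inequality now gives the reverse bounds.
\end{proof}

\subsection{Self-Consistency of Minimizing Phase Fields}

\begin{theorem}[Space-dependent gap equation]\label{gap}\mbox{}\newline
If $\varrho$ minimizes $\cF_{\Phi,\fb}$ then, for each $x\in\R^d$, almost surely
\[
\varrho_x\in M_{\Phi+\Theta_x}\ ,\qquad\text{where}\quad\Theta_x\doteq2\int\re\big\{\overline{(f*m_\Psi)(x)}\,\Psi\big\}\,\dd\fb\in\cWR\ .
\]
\end{theorem}

\begin{proof}
Fix $\sigma\in E_1$. Let $I_x$ be the indicator of the event $F_{\Phi+\Theta_x}(\sigma)<F_{\Phi+\Theta_x}(\varrho_x)$. For $t\in[0,1]$, $\varrho^t_x\doteq\varrho_x+tI_x(\sigma-\varrho_x)$ is a phase field. Since $F_\Phi$ is affine and $\cE_\fb$ is quadratic,
\[
0\leq\cF_{\Phi,\fb}(\varrho^t)-\cF_{\Phi,\fb}(\varrho)=t\,\E\big[I_0\big(F_{\Phi+\Theta_0}(\sigma)-F_{\Phi+\Theta_0}(\varrho_0)\big)\big]+O(t^2)\ .
\]
Thus $I_0=0$ almost surely. Now let $\sigma$ run over a countable set for which the points $(\sigma,s(\sigma))$ are dense in the graph of $s$.
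\end{proof}

\section{From Short-Range to Inhomogeneous Mean-Field Models}\label{sec5}

\subsection{Block Estimates for Finitely Many Fields}

In this subsection $\Phi\in\cWR$ and $\fb=\sum_{j=1}^nt_j\delta_{(\Psi_j,f_j)}$. Fix $\ell\in\mathbb N$ and put
\[
N\doteq\ell^d\ ,\qquad Q\doteq\{0,\dots,\ell-1\}^d\ ,\qquad Q_q\doteq\ell q+Q\ ,\qquad B^\Theta\doteq\frac1N\sum_{Z\subseteq Q}\Theta_Z\ .
\]
The variation of a potential on the scale $r>0$ is measured by
\[
\eta'_r(f)\doteq\sup_k\min\{1,r^2|k|^2\}|\hat f(k)|\ ,\qquad\eta_r(f)\doteq\eta'_r(f)+(2\pi)^{-d}\int_\T|\hat f(\phi/r)|\,\dd\phi\ .
\]
We have $\eta_\ell(f_\gamma)=\eta_{\gamma\ell}(f)$, and $\eta_r(f)\to0$ as $r\to0$ by the Riemann--Lebesgue lemma. Our error term is
\[
\Delta_\ell\doteq\ell^{-1}+\epsilon_\ell(\Phi)+\sum_{j=1}^n\big(\epsilon_\ell(\Psi_j)+\eta_\ell(f_j)\big)\ .
\]
The constants in $O(\cdot)$ depend only on $d$, $\beta$, $n$ and on upper bounds for $\|\Phi\|$ and $\sum_jt_j$. We use Lemmata \ref{blocks} and \ref{fourier} of the appendix.

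\begin{proposition}[From phase fields to states]\label{upper}\mbox{}\newline
For each phase field $\varrho$ there is $\rho\in E_1$ with $F_{\Phi+\cK(\fb)}(\rho)\leq\cF_{\Phi,\fb}(\varrho)+O(\Delta_\ell)$.
\end{proposition}

\begin{proof}
Let $\sigma_q\in E_1$ be the average of $\varrho_x$ over $\ell q+[0,\ell)^d$. Let $\tau$ be the random product of the restrictions of $\sigma_q$ to $Q_q$, $q\in\Z^d$, and set $\rho\doteq N^{-1}\sum_{x\in Q}\E\,\tau\circ\alpha_x$. Lemma \ref{blocks} (i), (iii), the bound $S((\sigma_0)_Q)\geq Ns(\sigma_0)$ and Jensen's inequality give
\[
F_\Phi(\rho)\leq\E F_\Phi(\sigma_0)+2d\,\epsilon_\ell(\Phi)\leq\E F_\Phi(\varrho_0)+2d\,\epsilon_\ell(\Phi)\ .
\]

Now fix $(\Psi,f)=(\Psi_j,f_j)$ and write $J=J^f$, $w=w_\ell^f$. Take $A_x=\alpha_x(\mathfrak e_\Psi)$ and its block truncation $A'_x$ as in Lemma \ref{blocks}. For $x\in Q_q$ put $m_q\doteq e_\Psi(\sigma_q)$ and $X_x\doteq A'_x-\sigma_q(A'_x)$. Then
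\[
\|A_x-m_q-X_x\|\leq2\|A_x-A'_x\|\ .
\]
The right-hand side is periodic in $x$, with mean at most $2d\,\epsilon_\ell(\Psi)$. Moreover $\tau(X_x)=0$, and $\tau(X_x^*X_y)=0$ when $x$ and $y$ lie in different blocks. Since $N^{-1}\sum_{x\in Q,y\in Q_q}J(y-x)=w(q)$, Equation (\ref{eK}) becomes
\[
e_{\cK(\Psi,f)}(\rho)=\sum_qw(q)\,\E[\bar m_0m_q]+\frac1N\sum_{x,y\in Q}J(y-x)\,\E\,\tau(X_x^*X_y)+O(\Delta_\ell)\ .
\]
The matrix $(\tau(X_x^*X_y))_{x,y\in Q}$ is positive with trace at most $N$. So the second term is $O(\Delta_\ell)$, by Lemma \ref{fourier} (iii). The first term equals $\int\chi(\ell k)\hat w(\ell k)\,\nu_\Psi(\dd k)$, with $\chi$ given by (\ref{chi}). By Lemma \ref{fourier} (ii), this is $\int\hat f\,\dd\nu_\Psi+O(\Delta_\ell)$. Multiply by $t_j$ and sum over $j$.
\end{proof}

The converse bound is the central step of the paper.

\begin{proposition}[From states to phase fields]\label{lower}\mbox{}\newline
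For each $\rho\in E_1$, the infimum of $\cF_{\Phi,\fb}$ over periodic step fields is at most $F_{\Phi+\cK(\fb)}(\rho)+O(\Delta_\ell)$.
\end{proposition}

\begin{proof}
\underline{Step 1: A weak measurement.} The outcomes are the $4n$ pairs $a=(j,\zeta)$ with $1\leq j\leq n$ and $\zeta\in\{\pm1,\pm i\}$. Define
\[
K_a\doteq(4n)^{-1/2}\big(1+\tfrac12\re\{\bar\zeta B^{\Psi_j}\}\big)^{1/2}\in\cU_Q\ ,\qquad Y_{j'}(a)\doteq4n\,\zeta\,\delta_{j,j'}\ .
\]
As $\|B^{\Psi_j}\|\leq1$, each $K_a$ is even, positive and invertible. Since $\sum\zeta=\sum\zeta^2=0$,
\begin{equation}\label{unbiased}
\sum_aK_a^2=1\ ,\qquad\sum_aY_j(a)K_a^2=B^{\Psi_j}\ .
\end{equation}
The binomial series gives $\|[(1+X)^{1/2},B]\|\leq\|[X,B]\|$ whenever $\|X\|\leq1/2$. Hence, by Lemma \ref{blocks} (ii), for $\Theta\in\{\Phi,\Psi_1,\dots,\Psi_n\}$,
\begin{equation}\label{gentle}
R^\Theta\doteq\sum_aK_aB^\Theta K_a-B^\Theta=\sum_aK_a[B^\Theta,K_a]\qquad\text{satisfies}\qquad\|R^\Theta\|=O(\Delta_\ell)\ .
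\end{equation}

\noindent\underline{Step 2: Conditioning.} Let $L\geq2$, $I\doteq\{0,\dots,L-1\}^d$ and $\Lambda\doteq\bigcup_{q\in I}Q_q$. For a family of outcomes $\ba=(a_q)_{q\in I}$, put
\[
K_\ba\doteq\prod_{q\in I}\alpha_{\ell q}(K_{a_q})\ ,\qquad p_\ba\doteq\rho(K_\ba^2)\ ,\qquad\rho^\ba\doteq p_\ba^{-1}\rho(K_\ba\,\cdot\,K_\ba)\ .
\]
The factors commute, $(p_\ba)$ is a probability distribution, and $\rho^\ba$ is an even state. Let $\mathbf E$ denote the average over $\ba$. If $X(a)$ and $X'(a)$ are even elements of $\cU_Q$ and $q\neq q'$, then
\begin{equation}\label{factor}
\mathbf E\,\rho^\ba\big(\alpha_{\ell q}(X(a_q))\,\alpha_{\ell q'}(X'(a_{q'}))\big)=\rho\big(\alpha_{\ell q}(\tilde X)\,\alpha_{\ell q'}(\tilde X')\big)\ ,\qquad\tilde X\doteq\sum_aK_aX(a)K_a\ .
\end{equation}
Let $\mathsf D$ be the density matrix of $\rho_\Lambda$. Then $\mathsf D=\sum_\ba\mathsf D^{1/2}K_\ba^2\mathsf D^{1/2}$, and each summand has the same eigenvalues as $K_\ba\mathsf DK_\ba$. By (\ref{mix}) and subadditivity,
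\begin{equation}\label{entropycost}
L^dN\,s(\rho)\leq S(\rho_\Lambda)\leq L^d\ln(4n)+\sum_{q\in I}\mathbf E\,S(\rho^\ba_{Q_q})\ .
\end{equation}

\noindent\underline{Step 3: The step fields.} Repeat $\rho^\ba_{Q_q}$ periodically as a product state and average it over translations. By Lemma \ref{blocks} (iii), this gives $\sigma_q^\ba\in E_1$ with
\[
s(\sigma_q^\ba)\geq N^{-1}S(\rho^\ba_{Q_q})\ ,\qquad|e_\Theta(\sigma_q^\ba)-\rho^\ba(\alpha_{\ell q}(B^\Theta))|\leq d\,\epsilon_\ell(\Theta)\ .
\]
Let $\varrho^\ba$ be the step field of period $L\ell$ with the value $\sigma^\ba_q$ on $\ell q+[0,\ell)^d$. By (\ref{gentle})--(\ref{entropycost}) and Lemma \ref{blocks} (i), its short-range free energy satisfies
\begin{equation}\label{shortpart}
\mathbf E\,L^{-d}\sum_{q\in I}F_\Phi(\sigma_q^\ba)\leq F_\Phi(\rho)+O(\Delta_\ell)\ .
\end{equation}
Fix $j$ and abbreviate
\[
w=w_\ell^{f_j},\quad B_q=\alpha_{\ell q}(B^{\Psi_j}),\quad R_q=\alpha_{\ell q}(R^{\Psi_j}),\quad Y_q=Y_j(a_q),\quad m_q=\rho^\ba(B_q)\ .
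\]
Let $W_{qq'}\doteq\sum_{z\in\Z^d}w(q'-q+Lz)$ for $q,q'\in I$. This matrix is real and symmetric. Its rows have $\ell^1$-norm at most $1$, and its eigenvalues are $\hat w(2\pi q/L)$, $q\in I$. The contribution of the $j$-th field to $\cE_\fb(\varrho^\ba)$ is $t_j$ times
\begin{equation}\label{longpart}
L^{-d}\sum_{q,q'}W_{qq'}\,\bar m_qm_{q'}+O(\Delta_\ell)\ .
\end{equation}

\noindent\underline{Step 4: The remaining correlations.} Consider the matrices
\[
G_{qq'}\doteq\mathbf E\,\rho^\ba\big((B_q-m_q)^*(B_{q'}-m_{q'})\big)\ ,\qquad G'_{qq'}\doteq\mathbf E\,\rho^\ba\big((B_q-Y_q)^*(B_{q'}-Y_{q'})\big)\ .
\]
The difference $G'-G$ is the Gram matrix of the random numbers $m_q-Y_q$. Hence $0\leq G\leq G'$. By (\ref{unbiased})--(\ref{factor}), $G'$ agrees off the diagonal with the positive matrix $H_{qq'}\doteq\rho(R_q^*R_{q'})$. Its diagonal entries are at most $(4n+1)^2$. Therefore $G\leq(4n+1)^2\mathbf 1+H$. Since $\|W\|\leq1$ and $\|R_0\|\leq2$, it follows that
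\begin{equation}\label{cov}
|\Tr(WG)|\leq\Tr(|W|G)\leq(4n+1)^2\Tr|W|+2L^d\|R_0\|\ .
\end{equation}

\noindent\underline{Step 5: Conclusion.} We have $\mathbf E[\bar m_qm_{q'}]=\mathbf E\,\rho^\ba(B_q^*B_{q'})-G_{qq'}$. For $q\neq q'$, (\ref{gentle}) and (\ref{factor}) give $\mathbf E\,\rho^\ba(B_q^*B_{q'})=\rho(B_q^*B_{q'})+O(\Delta_\ell)$. For $q=q'$ both expectations lie in $[0,1]$, and $\sum_q|W_{qq}|\leq\Tr|W|$. Together with (\ref{cov}), this shows that the average of (\ref{longpart}) is
\[
L^{-d}\sum_{q,q'}W_{qq'}\,\rho(B_q^*B_{q'})+O\big(\Delta_\ell+L^{-d}\Tr|W|\big)\ .
\]
Let $L\to\infty$. Then $L^{-d}\Tr|W|\to(2\pi)^{-d}\int_\T|\hat w|$, which is at most $2\eta_\ell(f_j)$ by Lemma \ref{fourier} (i). As $w$ is summable, the first term tends to
\[
\sum_{q\in\Z^d}w(q)\rho(B_0^*B_q)=\int_\T\chi_\ell(\theta)\hat w(\ell\theta)\,\mu_{\rho,\Psi_j}(\dd\theta)+O(\Delta_\ell)=e_{\cK(\Psi_j,f_j)}(\rho)+O(\Delta_\ell)\ .
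\]
The first equality uses Lemma \ref{blocks} (i), with $\chi_\ell$ given by (\ref{chi}). The second uses Lemma \ref{fourier} (i), (ii) and (\ref{eK}). Summing over $j$ and adding (\ref{shortpart}), we obtain
\[
\limsup_{L\to\infty}\mathbf E\,\cF_{\Phi,\fb}(\varrho^\ba)\leq F_{\Phi+\cK(\fb)}(\rho)+O(\Delta_\ell)\ .
\]
The infimum over periodic step fields does not exceed any of these averages.
\end{proof}

\subsection{Thermodynamics in the Kac Limit -- Uniform Estimates}

From now on, $\fb_1,\dots,\fb_r$ are Kac measures, each with its own range. For $\bg=(\gamma_1,\dots,\gamma_r)\in(0,1/2]^r$, put $\fb^\bg\doteq\sum_i\fb_i^{\gamma_i}$ and $|\bg|\doteq\max_i\gamma_i$.

\begin{theorem}[Comparison of pressures]\label{compare}\mbox{}\newline
Let $\Phi\in\cWR$.\newline
\emph{(i)} $\rP_{\Phi+\cK(\fb^\bg)}-\cP_{\fb^\bg}(\Phi)\to0$ as $|\bg|\to0$.\newline
\emph{(ii)} For every Kac measure $\fb$, $-\cP_\fb(\Phi)$ is the infimum of $\cF_{\Phi,\fb}$ over periodic step fields.\newline
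\emph{(iii)} Let $M,\kappa>0$ and $\|\Phi\|_*\leq M$. Suppose that the $\fb_i$ are finitely supported, and that all their atoms satisfy $\|\Psi\|_*\leq M$ and $|\hat f(k)|\leq M(1+|k|)^{-\kappa}$. Then
\[
\big|\rP_{\Phi+\cK(\fb^\bg)}-\cP_{\fb^\bg}(\Phi)\big|\leq C\,|\bg|^{\vartheta/(\vartheta+1)}\ ,\qquad\vartheta\doteq\min\{\kappa,2,d\}\ ,
\]
with an additional factor $\ln(1/|\bg|)$ if $\kappa=d\leq2$. The constant depends only on $d,\beta,\kappa,M$, the number of atoms and their total mass.
\end{theorem}

\begin{proof}
By (\ref{finite}) we may assume that all measures are finitely supported. Let $\mathcal I(\fb)$ be the infimum in (ii). Propositions \ref{lower} and \ref{upper}, applied to $\fb^\bg$, give
\[
-\cP_{\fb^\bg}(\Phi)\leq\mathcal I(\fb^\bg)\leq-\rP_{\Phi+\cK(\fb^\bg)}+O(\Delta_\ell)\leq-\cP_{\fb^\bg}(\Phi)+O(\Delta_\ell)\ .
\]
If $\ell\to\infty$ and $\ell|\bg|\to0$ then $\Delta_\ell\to0$. This proves (i). It also proves (ii), because neither $\mathcal I(\fb^\gamma)$ nor $\cP_{\fb^\gamma}$ depends on $\gamma$.

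For (iii), let $t\leq2$. Then $\eta'_t(f)\leq Ct^{\min\{\kappa,2\}}$. Moreover $\int_\T(1+|\phi|/t)^{-\kappa}\dd\phi\leq Ct^{\min\{\kappa,d\}}$, with an additional factor $\ln(4/t)$ if $\kappa=d$. So $\Delta_\ell\leq C(\ell^{-1}+(\ell|\bg|)^\vartheta)$ for $\ell|\bg|\leq2$, up to the stated logarithm. Choose $\ell=\lceil|\bg|^{-\vartheta/(\vartheta+1)}\rceil$.
\end{proof}

\subsection{Thermodynamics in the Kac Limit -- General Case}

Let $(\bg_n)$ be a sequence with $|\bg_n|\to0$, such that all ratios $\gamma_{i,n}/\gamma_{i',n}$ converge in $[0,\infty]$. Every sequence tending to zero has a subsequence of this kind. Call $i$ and $i'$ equivalent if this limit is finite and non-zero. List the classes as $I_1,\dots,I_m$, from the shortest range (largest $\gamma$) to the longest. Pick $i_k\in I_k$ and define
\[
\lambda_i\doteq\lim_{n\to\infty}\frac{\gamma_{i,n}}{\gamma_{i_k,n}}\quad(i\in I_k)\ ,\qquad\fc_k\doteq\sum_{i\in I_k}\fb_i^{\lambda_i}\ .
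\]
By (\ref{scale}), $\cT_{\fc_k}$ does not depend on the choice of $i_k$.

\begin{theorem}[From short-range interactions to inhomogeneous mean-field models]\label{main}\mbox{}\newline
Let $\Phi\in\cWR$, let $\fb_1,\dots,\fb_r$ be arbitrary Kac measures, and let $(\bg_n)$ be as above. Put $\cK_n\doteq\cK(\fb^{\bg_n})$ and
\[
g\doteq\cT_{\fc_m}\cdots\cT_{\fc_1}F_\Phi\ .
\]
\emph{(i)} Convergence of pressures: $\lim_n\rP_{\Phi+\cK_n}=-\min g$.\newline
\emph{(ii)} Convergence of equilibrium states: If $\Phi_n\to\Phi$ in $\cWR$ and $\omega_n\in M_{\Phi_n+\cK_n}$, then every accumulation point of $(\omega_n)$ minimizes $g$.\newline
\emph{(iii)} Reachability of all minimizers: For every minimizer $\omega$ of $g$, there are $\Phi_n\to\Phi$ in $\cWR$ and $\omega_n\in M_{\Phi_n+\cK_n}$ with $\omega_n\to\omega$.
\end{theorem}

\begin{proof}
We write $g_n\rightsquigarrow g$ if $g_n,g\in\cG$ are uniformly bounded and $\min(g_n+e_\Theta)\to\min(g+e_\Theta)$ for all $\Theta\in\cWR$. The properties of this convergence are given in Lemma \ref{duality}.

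(i) Put $t_{k,n}\doteq\gamma_{i_k,n}$. By (\ref{lip}) and the continuity of dilations in $L^1$, we have $\|\cK_n-\sum_k\cK(\fc_k^{t_{k,n}})\|\to0$. So we may assume that $\fb^{\bg_n}=\sum_k\fc_k^{t_{k,n}}$. We use induction on $m$, for all $\Phi$ at once. The case $m=1$ follows from Theorem \ref{compare} (i) and (\ref{scale}).

Let $m>1$ and $\delta\in(0,1/2]$. Let $\varepsilon(\delta)$ be the supremum, over $|\bg|\leq\delta$, of the absolute error in Theorem \ref{compare} (i) for $\fc_1,\dots,\fc_m$. Then $\varepsilon(\delta)\to0$ as $\delta\to0$. Multiplying all $t_{k,n}$ by $\delta/t_{1,n}$ does not change $\cP$, by (\ref{scale}). Hence, for large $n$,
\[
\big|\rP_{\Phi+\cK_n}-\rP_{\Phi+\cK(\fc_1^\delta)+\cK'_n}\big|\leq2\varepsilon(\delta)\ ,\qquad\text{where}\quad\cK'_n\doteq\sum_{k\geq2}\cK\big(\fc_k^{\delta t_{k,n}/t_{1,n}}\big)\ .
\]
Apply the induction hypothesis with the short-range part $\Phi+\cK(\fc_1^\delta)$. As $n\to\infty$, the second pressure tends to
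\[
-\min\cT_{\fc_m}\cdots\cT_{\fc_2}F_{\Phi+\cK(\fc_1^\delta)}\ .
\]
The case $m=1$ shows that $F_{\Phi+\cK(\fc_1^\delta)}\rightsquigarrow\cT_{\fc_1}F_\Phi$ as $\delta\to0$. By Lemma \ref{duality} (iii), the last display thus tends to $-\min g$.

(ii) Applying (i) to all $\Phi+\Theta$ gives $F_{\Phi_n+\cK_n}\rightsquigarrow g$. Since $F_{\Phi_n+\cK_n}(\omega_n)\to\min g$, the claim follows from Lemma \ref{duality} (i).

(iii) Lemma \ref{duality} (ii) provides $\rho_n\to\omega$ with $\varepsilon_n\doteq F_{\Phi+\cK_n}(\rho_n)+\rP_{\Phi+\cK_n}\to0$. By the variational principle,
\[
\rP_{\Phi+\cK_n+\Theta}\geq\rP_{\Phi+\cK_n}-e_\Theta(\rho_n)-\varepsilon_n\ ,\qquad\Theta\in\cWR\ .
\]
In other words, $-e_{(\cdot)}(\rho_n)$ is an $\varepsilon_n$-subgradient of $\rP$ at $\Phi+\cK_n$. We now argue as Israel \cite{Israel}. By the Br\o ndsted--Rockafellar theorem \cite{BR}, an $\varepsilon$-subgradient of a continuous convex function on a Banach space is within norm distance $\sqrt\varepsilon$ of a subgradient at a point at distance at most $\sqrt\varepsilon$. This yields $\Phi_n$ with $\|\Phi_n-\Phi\|\leq\sqrt{\varepsilon_n}$, and $\omega_n\in M_{\Phi_n+\cK_n}$ with $|e_\Theta(\omega_n)-e_\Theta(\rho_n)|\leq\sqrt{\varepsilon_n}\|\Theta\|$ for all $\Theta$. The functions $e_\Theta$ separate the points of the compact set $E_1$, so $\omega_n\to\omega$.
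\end{proof}

\subsection{Correlations on the Scale of the Range}

Weak$^*$ limits only see distances of order one. By (\ref{eK}), the energy $e_{\cK(\Psi,f_\gamma)}$ tests the two-point function of $\mathfrak e_\Psi$ at distances of order $\gamma^{-1}$. These correlations are also given by a minimizing phase field.

\begin{theorem}[Convergence of long-distance correlations]\label{meso}\mbox{}\newline
Let $\gamma_n\to0$ and $\omega_n\in M_{\Phi+\cK(\fb^{\gamma_n})}$. There are a subsequence and a minimizer $\varrho$ of $\cF_{\Phi,\fb}$ such that
\[
\omega_n\to\E\varrho_0\qquad\text{and}\qquad e_{\cK(\Psi,f_{\gamma_n})}(\omega_n)\to\int f(x)\,\E\big[\overline{m_\Psi(0)}m_\Psi(x)\big]\dd x\quad\text{for all }(\Psi,f)\in\mathbb B\ .
\]
\end{theorem}

\begin{proof}
By compactness, separability and (\ref{lip}), we can pass to a subsequence along which $\omega_n\to\omega$ and $e_{\cK(\Psi,f_{\gamma_n})}(\omega_n)\to c(\Psi,f)$ on $\mathbb B$. Let $\Theta\in\cWR$ and let $\fa$ be a finitely supported Kac measure. Use $\omega_n$ as a trial state for $\Phi+\Theta+\cK((\fb+\fa)^{\gamma_n})$. By Theorem \ref{main} (i),
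\[
\min_\varrho\Big\{\cF_{\Phi,\fb}(\varrho)+e_\Theta(\E\varrho_0)-e_\Theta(\omega)+\cE_\fa(\varrho)-\int c\,\dd\fa\Big\}\leq-\cP_\fb(\Phi)\ .
\]
The expression in braces is affine in $(\Theta,\fa)$. By Lemma \ref{compact} and the minimax theorem (\ref{minimax}), a single $\varrho$ satisfies this bound for all $(\Theta,\fa)$. Taking $(\Theta,\fa)=0$ shows that $\varrho$ is a minimizer. We may multiply $(\Theta,\fa)$ by large constants and reverse the signs of $\Theta$ and $f$. So the other terms vanish identically.
\end{proof}

By Theorem \ref{gap}, the limit state is a mixture of equilibrium states of the short-range interactions $\Phi+\Theta_0$. For the model (\ref{example}) with comparable ranges, these interactions are quadratic in the creation and annihilation operators.

\section{Illustration of the General Results}\label{sec6}

\subsection{Two Competing Ranges}

Let $\fb_+$ be repulsive and $\fb_-$ attractive, and write $V_\pm\doteq V_{\fb_\pm}$. Define
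\begin{equation}\label{sharpflat}
\rP^\sharp\doteq-\min(F_\Phi+V_++V_-)\ ,\qquad\rP^\flat\doteq-\min\big(\Gamma(F_\Phi+V_-)+V_+\big)\ .
\end{equation}
These are the conventional and non-conventional pressures of \cite{BP,BPA}, for the given splitting into repulsion and attraction. For $\rP^\sharp$, see \cite[Theorem 2.12]{BP}. For $\rP^\flat$, these works use the average of $F_\Phi+V_-$ over the ergodic decomposition. That average is an affine, lower semicontinuous minorant of $F_\Phi+V_-$ \cite[Theorems 1.18 and 1.19]{BP}, so it equals $\Gamma(F_\Phi+V_-)$ by Jensen's inequality.

Put $p(\lambda)\doteq\cP_{\fb_++\fb_-^\lambda}(\Phi)$ for $0<\lambda<\infty$, as well as $p(0)\doteq\rP^\sharp$ and $p(\infty)\doteq\rP^\flat$.

\begin{corollary}[Crossover between the two mean-field models]\label{crossover}\mbox{}\newline
\emph{(i)} The function $p$ is continuous from $[0,\infty]$ onto $[\rP^\sharp,\rP^\flat]$, and
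\[
\rP_{\Phi+\cK(\fb_+^{\gamma_+}+\fb_-^{\gamma_-})}-p(\gamma_-/\gamma_+)\to0\qquad\text{as }(\gamma_+,\gamma_-)\to0\ .
\]
\emph{(ii)} Suppose that $\rP^\sharp<\rP^\flat$ and that, $\fb_-$-almost everywhere, $\hat f(k)>\hat f(0)$ for all $k\neq0$. Then the pressures tend to $\rP^\flat$ if and only if $\gamma_-/\gamma_+\to\infty$.
\end{corollary}

\begin{proof}
(i) The displayed limit is Theorem \ref{compare} (i) combined with (\ref{scale}). Let $\lambda_n\to\lambda\in[0,\infty]$, and choose $\gamma_{\pm,n}\to0$ with ratio $\lambda_n$. By Theorem \ref{main} and Proposition \ref{pure}, the pressures tend to $p(\lambda)$. Hence $p(\lambda_n)\to p(\lambda)$. Constant fields give $p\geq\rP^\sharp$. By (\ref{pureineq}) and Jensen's inequality, every phase field satisfies
\[
\cF_{\Phi,\fb_++\fb_-^\lambda}(\varrho)\geq\E(F_\Phi+V_-)(\varrho_0)+V_+(\E\varrho_0)\geq-\rP^\flat\ ,
\]
so $p\leq\rP^\flat$.

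(ii) Suppose that $p(\lambda)=\rP^\flat$ for some $\lambda\in(0,\infty)$. A minimizer $\varrho$ then gives equality in the last display. This forces $\nu_\Psi$ to be concentrated at $k=0$, $\fb_-$-almost everywhere. Thus $\cE_{\fb_-^\lambda}(\varrho)=\E V_-(\bar\varrho)$, with $\bar\varrho$ as in (\ref{pureineq}). It follows that $-\rP^\flat\geq\E(F_\Phi+V_++V_-)(\bar\varrho)\geq-\rP^\sharp$, a contradiction. So $p<\rP^\flat$ on $[0,\infty)$, and (i) gives the claim.
\end{proof}

\subsection{Validity of the Mean-Field Approximation}

In the rest of this section $\mathrm S=\{\uparrow,\downarrow\}$. Let $\mathbf C$ be the on-site pair field, $\mathbf C_{\{x\}}\doteq C_x$. The mean-field pressure with one field $\Psi$ and coupling $c\in\R$ is
\[
\rP^{\mathrm{MF}}_{\Phi,\Psi}(c)\doteq-\min\big(F_\Phi+c\,|e_\Psi|^2\big)\ .
\]
By (\ref{defE}), for all $\Phi$, all $(\Psi,f)\in\mathbb B$ and $t>0$,
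\begin{equation}\label{infbound}
\cP_{t\delta_{(\Psi,f)}}(\Phi)\leq\rP^{\mathrm{MF}}_{\Phi,\Psi}(t\inf\hat f)\ .
\end{equation}
For BCS interactions this bound is saturated by helical states, of the kind introduced by Fulde and Ferrell \cite{FF}.

\begin{proposition}[BCS interactions with arbitrary potentials]\label{bcs}\mbox{}\newline
Suppose that $\mathrm g_\theta(\Phi_Z)=\Phi_Z$ for all $\theta$ and $Z$. Then, for every potential $f$ and $t>0$,
\[
\lim_{\gamma\to0}\rP_{\Phi+t\cK(\mathbf C,f_\gamma)}=\rP^{\mathrm{MF}}_{\Phi,\mathbf C}(t\inf\hat f)\ .
\]
\end{proposition}

\begin{proof}
We may assume $\|f\|_1\leq1$. Let $\rho\in E_1$ and $k\in\R^d$, and let $\theta$ be uniform on $\R/2\pi\Z$. As $\rho$ is even, $\varrho_x\doteq\rho\circ\mathrm g_{(k\cdot x+\theta)/2}$ is a well-defined phase field. Its free energy is $F_\Phi(\rho)+t\hat f(k)|e_{\mathbf C}(\rho)|^2$. Optimizing over $\rho$ and $k$ gives equality in (\ref{infbound}). Now apply Theorem \ref{main}.
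\end{proof}

\begin{corollary}[Criterion for mean-field theory]\label{criterion}\mbox{}\newline
For a potential $f$, the following are equivalent:\newline
\emph{(a)} $\lim_{\gamma\to0}\rP_{\Phi+t\cK(\Psi,f_\gamma)}=\rP^{\mathrm{MF}}_{\Phi,\Psi}(t\hat f(0))$ for all $\Phi\in\cWR$, $\Psi\in\cW$ and $t>0$.\newline
\emph{(b)} $\hat f(k)\geq\min\{0,\hat f(0)\}$ for all $k\in\R^d$.
\end{corollary}

\begin{proof}
Under (b) the model is repulsive or attractive, so (a) follows from Theorem \ref{main} and Proposition \ref{pure}. Conversely, as $t\to\infty$,
\[
t^{-1}\rP^{\mathrm{MF}}_{0,\mathbf C}(tc)\to\max\{0,-c\}\max_{E_1}|e_{\mathbf C}|^2\ ,
\]
and the last maximum is positive. If (b) fails, the limits for $c=\inf\hat f$ and for $c=\hat f(0)$ differ. By Proposition \ref{bcs}, (a) then fails for $\Phi=0$, $\Psi=\mathbf C$ and large $t$.
\end{proof}

\begin{remark}[A counterexample]\label{counter}\mbox{}\newline
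Take the Schwartz function with $\hat f(k)=-|k|^2e^{-|k|^2}$. Since $\hat f(0)=0$, the associated mean-field interaction vanishes, and \cite[Theorem 5.22]{BPA} asserts that $\rP_{t\cK(\mathbf C,f_\gamma)}\to\rP_0$ for all $t>0$. By Proposition \ref{bcs}, the true limit grows linearly in $t$. The proof in \cite{BPA} splits $f$ into a repulsion and an attraction acting on the same field. The resulting upper bound is the pressure $\rP^\flat$ of that splitting. It can exceed the one of the Jordan decomposition, in which the two parts cancel. With $\rP^\flat$ read as in (\ref{sharpflat}), the results of \cite{BPA} for potentials of definite type agree with Corollary \ref{crossover}.
\end{remark}

\subsection{Optimality of the Rate of Convergence}

For $d\geq2$, the exponent in Theorem \ref{compare} (iii) is $\kappa/(\kappa+1)$ if $\kappa\leq2$, and $2/3$ if $\kappa\geq2$. The scale $\gamma^{2/3}$ is known from striped states of classical models with competing interactions \cite{GLL,BEGM}, which motivate the first example below. The second example shows that smoothness of the potential does not improve the estimate. There $\Phi$ depends on $\gamma$, as the uniformity of Theorem \ref{compare} (iii) permits. We do not claim that $2/3$ is optimal for a fixed finite-range $\Phi$ and a smooth potential.

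\begin{theorem}[Lower bounds on the error]\label{sharp}\mbox{}\newline
Let $d\geq2$. In each case below there is $c>0$ such that the bound holds for all small $\gamma$.\newline
\emph{(i)} Let $0<\kappa\leq2$ and $\hat f(k)=(1+|k|^2)^{-\kappa/2}$. There are a nearest-neighbor interaction $\Phi$ and an on-site field $\Psi$ such that, for $\fb=\delta_{(\Psi,f)}$,
\[
\cP_\fb(\Phi)-\rP_{\Phi+\cK(\fb^\gamma)}\geq c\,\gamma^{\kappa/(\kappa+1)}\ .
\]
\emph{(ii)} There are a Schwartz potential $f$ and $t>0$ such that, for $\fb=t\delta_{(\mathbf C,f)}$,
\[
\sup_{\|\Phi\|_*\leq2}\big(\rP_{\Phi+\cK(\fb^\gamma)}-\cP_\fb(\Phi)\big)\geq c\,\gamma^{2/3}\ .
\]
\end{theorem}

\begin{proof}[Proof of (i)]
The Bessel potential $f$ is a probability density \cite[Chapter V]{Stein}. For $\kappa=2$ it is Yukawa's potential. Let $\Psi_{\{x\}}\doteq\xi_x\doteq2a_{x,\uparrow}^*a_{x,\uparrow}-1$. Let $\Phi$ be the Ising interaction, $\Phi_{\{x,y\}}\doteq K(1-\xi_x\xi_y)/2$ for nearest neighbors, with $\beta K$ large. By spin-flip symmetry and convexity, some state of $M_\Phi$ has $e_\Psi=0$. So $\cP_\fb(\Phi)=\rP_\Phi$, by Proposition \ref{pure}.\smallskip

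\noindent\underline{Step 1: A Peierls estimate.} Let $0<|z|_1\leq R$ and $\Theta_{\{x,x+z\}}\doteq(1-\xi_x\xi_{x+z})/2$. We claim that
\begin{equation}\label{peierls}
\rP_{\Phi-\Theta/(\beta R)}\leq\rP_\Phi+\frac1{8\beta R}\ .
\end{equation}
Both interactions are classical and of finite range. So we can use the Ising measure $\langle\cdot\rangle$ in a cube $\Lambda$ with plus boundary conditions. Any given contours $\mathsf c$ are all present with probability at most $\prod e^{-\beta K|\mathsf c|}$, and there are at most $|\Lambda|c_d^{\,j}$ contours of size $j$.

If $\xi_x\neq\xi_{x+z}$, then exactly one of the two sites lies in the interior of some contour. For a given contour $\mathsf c$, the number of such $x$ is at most $R|\mathsf c|$. It is also at most $2|\mathrm{Int}\,\mathsf c|\leq|\mathsf c|^2$, by the isoperimetric inequality. With $h(\mathsf c)\doteq\min\{|\mathsf c|,|\mathsf c|^2/R\}$ we get
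\[
\Big\langle e^{R^{-1}\sum_x\Theta_{\{x,x+z\}}}\Big\rangle\leq\prod_{\mathsf c}\Big(1+(e^{h(\mathsf c)}-1)e^{-\beta K|\mathsf c|}\Big)\leq\exp\Big(\frac1R\sum_{\mathsf c}|\mathsf c|^2e^{-(\beta K-1)|\mathsf c|}\Big)\ .
\]
This is at most $e^{|\Lambda|/(8R)}$ if $\beta K$ is large, independently of $R$. This proves (\ref{peierls}).\smallskip

\noindent\underline{Step 2: A dichotomy.} Let $\ell\doteq\lceil\gamma^{-\kappa/(\kappa+1)}\rceil$, $R\doteq d\ell$ and $\rho\in E_1$. By Lemma \ref{fourier} (i), $\hat J^{f_\gamma}(\theta)\geq(2/\pi)^{2d}\hat f(\theta/\gamma)>0$ on $\T$. In particular the Kac energy is non-negative.

Suppose that $F_\Phi(\rho)+\rP_\Phi\leq1/(8\beta R)$. Then (\ref{peierls}) and the variational principle give $e_\Theta(\rho)\leq1/4$. That is, $\rho(\xi_0\xi_z)\geq1/2$ for all $|z|_1\leq R$, and so $\int\chi_\ell\,\dd\mu_{\rho,\Psi}\geq1/2$. Now $\chi_\ell(\theta)\leq1/4$ for $|\theta|_\infty\geq2\pi/\ell$. Hence the probability measure $\mu_{\rho,\Psi}$ gives mass at least $1/4$ to $\{|\theta|_\infty\leq2\pi/\ell\}$. By (\ref{eK}), the Kac energy is then at least $c(\gamma\ell)^\kappa$.

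In either case $F_{\Phi+\cK(\fb^\gamma)}(\rho)+\rP_\Phi\geq c\min\{\ell^{-1},(\gamma\ell)^\kappa\}$, which proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Take $f$ from Remark \ref{counter}, normalized in $L^1$. Its Fourier transform is minimal at the first unit vector $\mathbf e$. For $\rho\in E_1$, let $\pi_\rho$ be the product state with the same one-site restriction. Then $s(\pi_\rho)\geq s(\rho)$ and $e_{\mathbf C}(\pi_\rho)=e_{\mathbf C}(\rho)$. So, for large $t$, the function $F_0+t\hat f(\mathbf e)|e_{\mathbf C}|^2$ is minimized by a product state $\omega$ with $r\doteq e_{\mathbf C}(\omega)>0$. Call the minimum $F_{\min}$. Put
\[
\ell\doteq\Big\lceil\big(5\sqrt{2\beta}/(r\gamma)\big)^{2/3}\Big\rceil\ ,\qquad b\doteq\sqrt{2\beta/\ell}\ ,\qquad X\doteq\frac1N\sum_{x\in Q}\re\{C_{x+\ell\mathbf e}-C_x\}\ ,
\]
so that $r\gamma\ell\geq5b$. Let $Z\doteq Q\cup Q_{\mathbf e}$, and let $\Pi\in\cU_Z$ be the spectral projection for $|X|\geq b$. Define $\Phi_{Z+x}\doteq-\alpha_x(\Pi)/\ell$, all other terms being zero. Then $\|\Phi\|_*\leq2$. This interaction rewards gradients of the pair amplitude.\smallskip

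\noindent\underline{Step 1: The limit model gains almost nothing.} The elements $\re C_x$ commute and have spectrum in $[-1/2,1/2]$. They are independent and identically distributed in $\pi_\rho$. Hoeffding's inequality gives $\pi_\rho(\Pi)\leq2e^{-Nb^2}$, so $\pi_\rho(e^{Nb^2\Pi})\leq3$. On $Z$, the relative entropy of $\rho$ with respect to $\pi_\rho$ is $2Ns(\pi_\rho)-S(\rho_Z)\leq2N(s(\pi_\rho)-s(\rho))$. By monotonicity of the relative entropy and the classical entropy inequality,
\[
Nb^2\rho(\Pi)\leq2N\big(s(\pi_\rho)-s(\rho)\big)+\ln3\ .
\]
This says that $F_\Phi(\rho)\geq F_0(\pi_\rho)-(\ln3)/(2\beta N)$. By (\ref{infbound}), $\cP_\fb(\Phi)\leq-F_{\min}+O(\ell^{-2})$.\smallskip

\noindent\underline{Step 2: A helical state collects the reward.} Let $\tau_\theta$ be the product state that agrees with $\omega\circ\mathrm g_{(\gamma x_1+\theta)/2}$ at each site $x$. Let $\rho\in E_1$ be its average over $\theta\in[0,2\pi)$. By concavity, $s(\rho)\geq s(\omega)$. By (\ref{eK}) and Lemma \ref{fourier} (i) with block size one,
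\[
e_{\cK(\mathbf C,f_\gamma)}(\rho)=r^2\hat J^{f_\gamma}(\gamma\mathbf e)+O(\gamma^d)=r^2\hat f(\mathbf e)+O(\gamma^2)\ .
\]
The mean $\tau_\theta(X)$ is a sinusoid in $\theta$, with amplitude $r\gamma\ell(1+o(1))\geq4b$. So $|\tau_\theta(X)|\geq2b$ for at least two thirds of all $\theta$. The variance of $X$ in $\tau_\theta$ is at most $1/(2N)=o(b^2)$. By Chebyshev's inequality, $\rho(\Pi)\geq1/2$ for small $\gamma$. Therefore
\[
\rP_{\Phi+\cK(\fb^\gamma)}\geq-F_{\min}+\frac1{2\ell}-O(\gamma^2)\ .
\]
Together with Step 1, this proves (ii).
\end{proof}

\section{Appendix}\label{sec7}

\subsection{Block Averages}

For $\Psi\in\cW$ and $x\in Q_q$, put $A_x\doteq\alpha_x(\mathfrak e_\Psi)$ and $A'_x\doteq\sum_{Z:\,x\in Z\subseteq Q_q}\Psi_Z/|Z|$. Then $B^\Psi=N^{-1}\sum_{x\in Q}A'_x$ and $\|B^\Psi\|\leq\|\Psi\|$.

\begin{lemma}[Estimates on blocks]\label{blocks}\mbox{}\newline
Let $\Psi,\Theta\in\cW$.\newline
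\emph{(i)} $\|B^\Psi-N^{-1}\sum_{x\in Q}A_x\|\leq N^{-1}\sum_{x\in Q}\|A_x-A'_x\|\leq d\,\epsilon_\ell(\Psi)$.\newline
\emph{(ii)} $\|[B^\Psi,B^\Theta]\|\leq2\epsilon_\ell(\Psi)\|\Theta\|+2\|\Psi\|\epsilon_\ell(\Theta)$.\newline
\emph{(iii)} Let $\tau$ be a random product of even states on the blocks $Q_q$, whose law is $\ell\Z^d$-invariant. Then $\rho\doteq N^{-1}\sum_{x\in Q}\E\,\tau\circ\alpha_x$ belongs to $E_1$, and
\[
s(\rho)\geq N^{-1}\E S(\tau_Q)\ ,\qquad|e_\Psi(\rho)-\E\,\tau(B^\Psi)|\leq d\,\epsilon_\ell(\Psi)\ .
\]
\end{lemma}

\begin{proof}
(i) We have $\sum_{x\in Q}\|A_x-A'_x\|\leq\sum_{Z\not\subseteq Q}\|\Psi_Z\|\,|Z\cap Q|/|Z|$. Within a translation class, the weights $|Z\cap Q|/|Z|$ add up to $N$. At least $N(1-dD(Z)/\ell)$ translates lie in $Q$, each with weight one. The others thus have total weight at most $N\min\{1,dD(Z)/\ell\}$.

(ii) Only intersecting sets $Z,Z'\subseteq Q$ contribute. At most $N$ translates of $Z$ lie in $Q$. Each of them meets at most
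\[
\min\{N,(D(Z)+D(Z'))^d\}\leq N\min\{1,D(Z)/\ell\}+N\min\{1,D(Z')/\ell\}
\]
translates of $Z'$ lying in $Q$. Sum over both classes.

(iii) The invariance of $\rho$ is clear, and the energy bound follows from (i). By concavity, $S(\rho_\Lambda)\geq N^{-1}\sum_{x\in Q}\E S(\tau_{\Lambda+x})$. A large cube $\Lambda+x$ contains $|\Lambda|/N-o(|\Lambda|)$ full blocks. Additivity and positivity of $S$ give the entropy bound.
\end{proof}

\subsection{Fourier Estimates}

Define
\begin{equation}\label{chi}
\chi(\phi)\doteq\prod_{i=1}^d\frac{\sin^2(\phi_i/2)}{(\phi_i/2)^2}\ ,\qquad\chi_\ell(\theta)\doteq\Big|\frac1N\sum_{x\in Q}e^{ix\cdot\theta}\Big|^2=\prod_{i=1}^d\frac{\sin^2(\ell\theta_i/2)}{\ell^2\sin^2(\theta_i/2)}\ .
\end{equation}
Recall that $\sum_{z\in\Z^d}\chi(\phi+2\pi z)=1$.

\begin{lemma}[Estimates on potentials]\label{fourier}\mbox{}\newline
Let $f$ be a potential, $w=w_\ell^f$, $J=J^f$, $\eta'=\eta'_\ell(f)$ and $\eta=\eta_\ell(f)$.\newline
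\emph{(i)} For $\phi\in\T$,
\[
\hat w(\phi)=\sum_{z\in\Z^d}\chi(\phi+2\pi z)\hat f\Big(\frac{\phi+2\pi z}\ell\Big)\qquad\text{and}\qquad|\hat w(\phi)-\hat f(\phi/\ell)|\leq2\eta'\ .
\]
In particular, $(2\pi)^{-d}\int_\T|\hat w|\leq2\eta$, and $|\hat J-\hat f|\leq2\eta'_1(f)\leq2\eta'$ on $\T$.\newline
\emph{(ii)} $|\chi(\ell k)\hat w(\ell k)-\hat f(k)|\leq4\eta'$ on $\R^d$, and $|\chi_\ell(k)\hat w(\ell k)-\hat f(k)|\leq4\eta'$ on $\T$.\newline
\emph{(iii)} The matrix $(J(y-x))_{x,y\in Q}$ has operator norm at most $3\eta$.
\end{lemma}

\begin{proof}
Let $h(k)$ be either $\chi(\ell k)$ or $\chi_\ell(k)$. It is the mean of $\cos(k\cdot(X-X'))$, where $X,X'$ are independent and uniform on $[0,\ell)^d$ or on $Q$. Hence
\begin{equation}\label{hbound}
0\leq1-h(k)\leq\min\{1,\ell^2|k|^2\}\ .
\end{equation}
Note also that $|\hat f(k)|\leq\eta'$ whenever $\ell|k|\geq1$.

(i) We have $w(q)=\int f(x)\prod_i\max\{0,1-|q_i-x_i/\ell|\}\,\dd x$, and $\chi$ is the Fourier transform of this tent function. So both sides of the identity are continuous periodic functions with the same Fourier coefficients. The terms with $z\neq0$ contribute at most $\eta'$. By (\ref{hbound}), the term $z=0$ differs from $\hat f(\phi/\ell)$ by at most $\eta'$.

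(ii) If $\ell k\in\T$, use (i) and (\ref{hbound}). Otherwise $|\ell k_i|>\pi$ for some $i$, and $|\hat f(k)|\leq\eta'$. The $i$-th denominator in (\ref{chi}) is then at least $1$. So $h(k)\leq\sin^2(\phi_i/2)\leq\min\{1,|\phi|^2\}$, where $\phi\in\T$ is congruent to $\ell k$ modulo $2\pi\Z^d$. By (i), $h(k)|\hat w(\phi)|\leq3\eta'$.

(iii) For a unit vector $u\in\ell^2(Q)$, (i) gives $|\langle u,Ju\rangle|\leq2\eta'+(2\pi)^{-d}\int_\T|\hat f||\hat u|^2$. The region $\ell\theta\notin\T$ contributes at most $\eta'$. Since $|\hat u|^2\leq N$, the rest contributes at most $\eta-\eta'$.
\end{proof}

\subsection{Convex Duality}

We use the minimax theorem in the following form \cite{Fan}. Let $X$ be compact and convex, and let $Y$ be convex. Let $h:X\times Y\to\R$ be convex and lower semicontinuous in the first variable, and concave in the second. Then
\begin{equation}\label{minimax}
\min_X\sup_Yh=\sup_Y\min_Xh\ .
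\end{equation}
For $g\in\cG$ put $g^*(\Theta)\doteq-\min(g+e_\Theta)$, $\Theta\in\cWR$. These functions are $1$-Lipschitz. So $g_n\rightsquigarrow g$ implies that $g_n^*\to g^*$ uniformly on compact sets.

\begin{lemma}[Convergence of variational problems]\label{duality}\mbox{}\newline
Suppose that $g_n\rightsquigarrow g$.\newline
\emph{(i)} If $\rho_n\to\rho$, then $\liminf g_n(\rho_n)\geq g(\rho)$.\newline
\emph{(ii)} For each $\rho\in E_1$ there are $\rho_n\to\rho$ with $g_n(\rho_n)\to g(\rho)$.\newline
\emph{(iii)} $\cT_\fb g_n\rightsquigarrow\cT_\fb g$ for every Kac measure $\fb$.
\end{lemma}

\begin{proof}
(i) Let $A\in\cU_Z$ be even and self-adjoint. The interaction $\Theta_{Z+x}\doteq\alpha_x(A)$ satisfies $e_\Theta(\rho)=\rho(A)$. So every function $\rho\mapsto\rho(A)$ with $A=A^*\in\cU$ is a uniform limit on $E_1$ of functions $e_\Theta$. By the Hahn--Banach theorem, $g=\sup_\Theta(-g^*(\Theta)-e_\Theta)$. Now pass to the limit in $g_n(\rho_n)\geq-g_n^*(\Theta)-e_\Theta(\rho_n)$.

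(ii) For a compact convex set $\mathcal C\subseteq\cWR$, put $d_{\mathcal C}(\sigma,\rho)\doteq\max_{\Theta\in\mathcal C}(e_\Theta(\sigma)-e_\Theta(\rho))$. By (\ref{minimax}), for any $g,h\in\cG$,
\begin{equation}\label{transfer}
\min_{\sigma\in E_1}\{h(\sigma)+d_{\mathcal C}(\sigma,\rho)\}=\max_{\Theta\in\mathcal C}\{-h^*(\Theta)-e_\Theta(\rho)\}\leq g(\rho)+\max_{\mathcal C}|g^*-h^*|\ .
\end{equation}
Let $(\Theta_k)$ be dense in the unit ball of $\cWR$, and let $\mathcal C$ be the closed convex hull of all $\pm\Theta_k/k$. This set is compact, and $d_{\mathcal C}$ metrizes $E_1$. Choose $R_n\to\infty$ so slowly that $\max_{R_n\mathcal C}|g^*-g_n^*|\to0$. Then (\ref{transfer}) yields $\rho_n$ with
\[
g_n(\rho_n)+R_nd_{\mathcal C}(\rho_n,\rho)\leq g(\rho)+o(1)\ .
\]
The $g_n$ are uniformly bounded, so $\rho_n\to\rho$. Conclude by (i).

(iii) By (\ref{finite}) we may assume that $\fb=\sum_jt_j\delta_{(\Psi_j,f_j)}$ is finitely supported. Take
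\[
\mathcal C\doteq\Big\{2\sum_jt_j\re\{\bar c_j\Psi_j\}:|c_j|\leq1\Big\}\ ,\qquad\text{so that}\qquad d_{\mathcal C}(\sigma,\rho)=2\sum_jt_j|e_{\Psi_j}(\sigma)-e_{\Psi_j}(\rho)|\ .
\]
Let $g,h\in\cG$ and $\varepsilon>0$. Choose states $\sigma_k$ such that the points $(\sigma_k,h(\sigma_k))$ are dense in the graph of $h$. By (\ref{transfer}), for each $\rho$ there is a first $k$ with
\[
h(\sigma_k)+d_{\mathcal C}(\sigma_k,\rho)<g(\rho)+\max_{\mathcal C}|g^*-h^*|+\varepsilon\ .
\]
This defines a Borel map $\rho\mapsto\sigma(\rho)$. If $\varrho$ is a phase field, so is $\varrho'_x\doteq\sigma(\varrho_x)$, and $\cE_\fb(\varrho')\leq\cE_\fb(\varrho)+\E\,d_{\mathcal C}(\varrho'_0,\varrho_0)$. Letting $\varepsilon\to0$ and exchanging $g$ and $h$, we find
\[
|\min\cT_\fb h-\min\cT_\fb g|\leq\max_{\mathcal C}|g^*-h^*|\ .
\]
Apply this to $g+e_\Theta$ and $g_n+e_\Theta$. Uniform boundedness follows from $|\cE_\fb|\leq\fb(\mathbb B)$.
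\end{proof}

\subsection{Comparison of Two Definitions of Kac Interactions}\label{other}

The Kac interaction $\tilde\cK_\gamma(\Psi,f)$ of \cite[Definition 5.1]{BPA} differs from $\cK(\Psi,f_\gamma)$ in two ways. It uses $f_\gamma(z)$ instead of $J^{f_\gamma}(z)$, and it contains the factor $|Z\cup Z'|/(|Z|+|Z'|)$.

\begin{lemma}[Equivalence of the definitions]\mbox{}\newline
If $\|\Psi\|\leq1$ and $|f(x)|+|\nabla f(x)|\leq M(1+|x|)^{-d-\varepsilon}$ for some $\varepsilon>0$, then
\[
\|\tilde\cK_\gamma(\Psi,f)-\cK(\Psi,f_\gamma)\|\leq C_{d,\varepsilon}M\big(\gamma+\epsilon_{1/\gamma}(\Psi)\big)\ ,\qquad\gamma\in(0,1)\ .
\]
\end{lemma}

\begin{proof}
The mean value theorem gives $\sum_z|J^{f_\gamma}(z)-f_\gamma(z)|\leq CM\gamma$, which accounts for the first change. The extra factor lies in $[1/2,1]$ and equals $1$ unless $Z$ meets $Z'$. In that case $|y-x|_\infty\leq R\doteq D(Z)+D(Z')$ in Definition \ref{defK}. Since $\sum_{|z|_\infty\leq R}|f_\gamma(z)|\leq CM\min\{1,\gamma R\}$, summation over the classes of $Z$ and $Z'$ gives the second term.
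\end{proof}

The potentials of \cite{BPA} satisfy this hypothesis, uniformly on the unit spheres used there. Their signed measures become Kac measures once the sign is moved into $f$ and $f$ is normalized. By dominated convergence, the two Kac interactions then differ by $o(1)$ in $\cW$. The difference is $O(|\bg|)$ under the hypotheses of Theorem \ref{compare} (iii). Theorems \ref{compare} and \ref{main} therefore hold for the interactions of \cite{BPA} as well.

\end{document}
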